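\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ed}{\mathrm{e}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{A short proof of the limit theorems for a random walk\\ on the simple exclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Huveneers and Simenhaus showed that a random walk driven by the one-dimensional simple exclusion process with jump rate $\gamma$ has a positive velocity and satisfies an annealed invariance principle in two regimes:
for large $\gamma$, if the averaged drift is positive, and for small $\gamma$, if the walk in the frozen environment is transient to the right.
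We give a short, self-contained proof of both theorems.
The renormalization schemes are replaced by one telescoping sum, and the percolation argument behind the renewal structure is replaced by an explicit supermartingale.
\end{abstract}

\section{Introduction}

A random walk in a static one-dimensional random environment can be trapped so effectively that it is transient with zero velocity \cite{Solomon,Zeitouni}.
When the environment evolves, traps eventually dissolve, and one expects ballistic motion with normal fluctuations.
This is hard to prove if the environment conserves a quantity, because it then relaxes only diffusively, and the walker may keep meeting the same particles.

We consider the basic example.
The environment is the simple exclusion process at density $\rho$, with jump rate $\gamma$.
The walker steps to the right with probability $\alpha$ from an occupied site and with probability $\beta$ from a vacant one.
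Huveneers and Simenhaus \cite{HS} proved a law of large numbers and an invariance principle for this walk when $\gamma$ is large, and when $\gamma$ is small.
They obtain a drift by a renormalization scheme, run once for each regime, and then construct renewal times by a percolation argument on paths of space-time blocks.
The purpose of this article is to prove the same two theorems in a simpler way.

To obtain a drift, we first ignore the transition probabilities.
The density that will be found at a given place and time can be predicted from the configuration $s$ time units earlier.
When $s$ is doubled, the prediction changes by about $(\gamma s)^{-1/4}$, with Gaussian tails, while the walker can reach only $O(s)$ sites in the meantime.
Summing over dyadic $s$ shows that \emph{any} adapted nearest-neighbour path sees a density close to $\rho$ most of the time.
It then suffices to bound an expected displacement at a single time scale.
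This is immediate for large $\gamma$.
For small $\gamma$, it follows from the fact that the harmonic function of the frozen environment remains almost harmonic when the environment moves.

To obtain renewal times, we give weight $\ed^{\lambda d}$ to each particle that the walker has met or passed, where $d$ is its signed distance to the walker.
A supermartingale built from the total weight shows that a ballistic walker often has none of these particles far ahead of it.
From there, a bounded number of steps leads into unexplored territory.

Let us now situate these arguments in the literature.
The picture of traps dissolving on diffusive time scales is that of \cite{HS}.
Passing density bounds from large to small scales along paths goes back to Kesten and Sidoravicius \cite{KS}, and was done for the exclusion process by dos Santos \cite{dS}; this is the closest relative of our Section~\ref{sec:traps}.
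These works treat all paths at once, by counting lattice animals.
We use adaptedness instead, which reduces the matter to a chaining argument in the manner of Kolmogorov and Dudley \cite{Dudley}.
Our renewal times follow the pattern of Sznitman and Zerner \cite{SZ}, adapted to particle environments in \cite{AdSV,HHSST,HS}.
The exponential weight is borrowed from the work of Comets, Quastel and Ram\'irez on reaction fronts \cite{CQR}, and renewal times defined without a separating space-time line appear in that context in \cite{JMR}.

Later work on the model has mostly concerned the dependence on $\rho$ at fixed $\gamma$.
Hil\'ario, Kious and Teixeira \cite{HKT} proved limit theorems outside a set of exceptional densities, using renormalization and the renewal structure of \cite{HS}.
Conchon-Kerjan, Kious and Rodriguez \cite{CKR} showed that the velocity is strictly monotone in $\rho$, and Conchon-Kerjan and Palaniappan \cite{CP} extended the law of large numbers to other environments; both rely on multiscale couplings.
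Salvi and Simenhaus \cite{SS} studied the large $\gamma$ regime in any dimension.
None of these results is used here: apart from elementary probability, we need only Burkholder's inequality and Donsker's theorem.

\subsection{Model}

Fix $\rho,\alpha,\beta\in(0,1)$ and $\gamma>0$, and set $\kappa=\min\{\alpha,1-\alpha,\beta,1-\beta\}>0$.
Take three independent objects:
a configuration $\eta_0\in\{0,1\}^\Z$ with the Bernoulli product law $\pi_\rho$;
independent Poisson clocks of rate $\gamma$ on the time line $\R$, one for each edge of $\Z$;
and i.i.d.\ uniform variables $(U_n)_{n\ge0}$ on $[0,1]$.
When the clock of an edge rings, the values at its two endpoints are exchanged.
Running the exchanges forwards and backwards from time $0$ defines the stationary exclusion process $(\eta_t)_{t\in\R}$.
Given the clocks, $\eta_t$ is a permutation of $\eta_0$.
Hence $\eta_t$ has law $\pi_\rho$ and is independent of the clocks.

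Let $\omega_t(x)=\alpha$ if $\eta_t(x)=1$, and $\omega_t(x)=\beta$ otherwise.
The walker is defined by $X_n=0$ for $n\le0$ and, for $n\geq 0$,
\[
X_{n+1}-X_n=\begin{cases}+1&\text{if }U_n\le\omega_n(X_n),\\-1&\text{otherwise.}\end{cases}
\]
For real $t$ we put $X_t=X_{\lfloor t\rfloor}$.
We write $P$ for the joint (annealed) law, and $P^\zeta$ for the law of the system at non-negative times when $\eta_0=\zeta$ is deterministic.
For $t\in\Z$, let $\F_t$ be generated by $\eta_t$, the clocks up to time $t$, and the $U_k$ with $k<t$.
This is a filtration to which $\eta$ and $X$ are adapted, and the remaining clocks and uniform variables are independent of $\F_t$.

\subsection{Results}

The following two theorems are Theorems 1 and 2 of \cite{HS}.
No order between $\alpha$ and $\beta$ is assumed.

\begin{Theorem}\label{th:large}
Suppose that
\begin{equation}\label{drift}
v_\infty:=\rho(2\alpha-1)+(1-\rho)(2\beta-1)>0 .
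\end{equation}
For all sufficiently large $\gamma$, there are $v(\gamma)\ge v_\infty/2$ and $\sigma(\gamma)>0$ such that
\begin{enumerate}
\item $X_t/t\to v(\gamma)$ as $t\to\infty$, $P$-almost surely;
\item under $P$, the process $\big(n^{-1/2}(X_{nt}-ntv(\gamma))\big)_{t\ge0}$ converges in law, in the Skorohod topology, to a Brownian motion with variance $\sigma(\gamma)^2$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{th:small}
Suppose that
\begin{equation}\label{transience}
\rho\ln\frac{1-\alpha}{\alpha}+(1-\rho)\ln\frac{1-\beta}{\beta}<0 .
\end{equation}
For all sufficiently small $\gamma>0$, there are $v(\gamma)>0$ and $\sigma(\gamma)>0$ for which conclusions 1 and 2 of Theorem~\ref{th:large} hold.
\end{Theorem}

The proof of Theorem~\ref{th:large} also gives $|v(\gamma)-v_\infty|\le3\gamma^{-1/5}$ for large $\gamma$.
The convergence $v(\gamma)\to v_\infty$ was anticipated in \cite{HS}; see also \cite{SS}.

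\subsection{Outline of the paper}

Section~\ref{sec:traps} shows that the walker rarely sees an atypical density.
We deduce a positive drift for large $\gamma$ in Section~\ref{sec:large}, and for small $\gamma$ in Section~\ref{sec:small}.
Section~\ref{sec:renewal} turns either drift estimate into the limit theorems.

Two conventions are used throughout.
A sequence of random variables $(R_n)$ is \emph{negligible} if $\|R_n\|_p=O(\sqrt n)$ for every $p\ge2$; the symbol $R_n$ always denotes such a sequence, which may change from line to line.
A sequence of numbers \emph{decays rapidly} if it is $O(n^{-q})$ for every $q$.
The implied constants may depend on all parameters, including $\gamma$.
By Markov's inequality, $P(|R_n|\ge cn)$ decays rapidly for every $c>0$.

\section{Dissipation of traps}\label{sec:traps}

\subsection{Statement of the result}

Let $S_t=\ed^{t\gamma\Delta}$, where $\Delta$ is the discrete Laplacian.
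Thus $S_t\zeta(y)=\sum_xp_t(y-x)\zeta(x)$, where $p_t$ is the law at time $t$ of a walk jumping to each neighbour at rate $\gamma$.
A value transported by the exchanges performs such a walk, so $E^\zeta\eta_t=S_t\zeta$.
The law $p_t$ is symmetric with variance $2\gamma t$, and, since $1-\cos k\ge2k^2/\pi^2$ on $[-\pi,\pi]$,
\begin{equation}\label{kernel}
\sum_xp_t(x)^2\le\max_xp_t(x)\le\frac1{2\pi}\int_{-\pi}^{\pi}\ed^{-2\gamma t(1-\cos k)}\,dk\le(\gamma t)^{-1/2}.
\end{equation}

Fix an integer $T\ge1$ and $\epsilon\in(0,1]$.
A configuration $\zeta$ is \emph{good} if
\[
|S_T\zeta(y)-\rho|\le\epsilon\qquad\text{for all }|y|\le2T .
\]
An integer time $t$ is \emph{good} if $\eta_t(X_t+\cdot)$ is good, and \emph{bad} otherwise.

\begin{Proposition}\label{prop:traps}
There are absolute constants $C,c>0$ such that, if $\epsilon^2\sqrt{\gamma T}\ge1$, then
\[
\#\{0\le t<n:\ t\text{ is bad}\}\le\delta n+R_n,
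\qquad\text{where}\quad
\delta=CT\exp\big(-c\,\epsilon^2\sqrt{\gamma T}\big).
\]
\end{Proposition}

\subsection{Two concentration lemmas}

Write $\langle f,g\rangle=\sum_xf(x)g(x)$ and $\nabla f(x)=f(x+1)-f(x)$.
Bounds similar to the next one are derived in \cite{dS,HS} from Liggett's comparison inequality; we give a direct proof.

\begin{Lemma}\label{lem:gauss}
Let $\zeta\in\{0,1\}^\Z$ and $t\geq 0$. If $f\in\ell^1(\Z)$ and $|\nabla f|\le1$, then
\begin{equation}\label{gauss}
E^\zeta\exp\langle f,\eta_t-S_t\zeta\rangle\le\exp\big(\|f\|_2^2/2\big).
\end{equation}
Consequently, for $y\in\Z$ and $u\in(0,1]$,
\begin{equation}\label{tail}
P^\zeta\big(|S_t\eta_t(y)-S_{2t}\zeta(y)|>u\big)\le2\exp\big(-u^2\sqrt{\gamma t}/2\big).
\end{equation}
\end{Lemma}

\begin{proof}
By dominated convergence we may assume that $\zeta$ has finitely many particles, so that $\eta$ is a Markov chain with bounded rates.
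For $0\le s\le t$, put $f_s=S_{t-s}f$ and $g(s)=E^\zeta\exp\langle f_s,\eta_s\rangle$.
An exchange across $\{x,x+1\}$ changes $\langle f_s,\eta_s\rangle$ by $d_x=-\nabla f_s(x)\nabla\eta_s(x)$.
We have $|d_x|\le|\nabla f_s(x)|\le1$ and $\sum_xd_x=\langle\Delta f_s,\eta_s\rangle$.
As $\partial_sf_s=-\gamma\Delta f_s$ and $\ed^d-1-d\le d^2$ for $|d|\le1$,
\[
g'(s)=\gamma E^\zeta\Big[\ed^{\langle f_s,\eta_s\rangle}\sum_x(\ed^{d_x}-1-d_x)\Big]
\le\gamma\|\nabla f_s\|_2^2\,g(s)=\frac{g(s)}2\,\frac{d}{ds}\|f_s\|_2^2 .
\]
Since $g(0)=\exp\langle f,S_t\zeta\rangle$, integration gives \eqref{gauss}.
For \eqref{tail}, take $f=\pm u\sqrt{\gamma t}\,p_t(y-\cdot)$.
By \eqref{kernel}, $|\nabla f|\le1$ and $\|f\|_2^2\le u^2\sqrt{\gamma t}$, and Markov's inequality concludes.
\end{proof}

\begin{Lemma}\label{lem:average}
Let $s\ge1$ be an integer and, for $t\in\Z$, let $W_t$ be bounded and $\F_{t+s}$-measurable.
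For $p\ge2$ and any set $I$ of $n$ consecutive integers,
\[
\Big\|\sum_{t\in I}\big(W_t-E[W_t|\F_t]\big)\Big\|_p\le C_p\,s\sqrt n\,\sup_t\|W_t\|_p ,
\]
where $C_p$ depends only on $p$.
\end{Lemma}

\begin{proof}
Write $W_t-E[W_t|\F_t]=\sum_{i=1}^sd_{t,i}$ with $d_{t,i}=E[W_t|\F_{t+i}]-E[W_t|\F_{t+i-1}]$.
For fixed $i$, the $d_{t,i}$ are martingale differences in $t$, and $\|d_{t,i}\|_p\le2\|W_t\|_p$.
Burkholder's inequality \cite{Burkholder} states that $\|\sum_td_t\|_p\le C_p'\|(\sum_td_t^2)^{1/2}\|_p$ for martingale differences $d_t$.
The right-hand side is at most $C_p'(\sum_t\|d_t\|_p^2)^{1/2}$. Sum over $i$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:traps}}

For $j\ge0$, let $s_j=2^jT$ and $\epsilon_j=2^{-j/8}\epsilon/13$, so that $\sum_j\epsilon_j\le\epsilon$.
For $r\in\Z$, let $I_j(r)$ be the indicator of the event that
\[
|S_{s_j}\eta_{r+s_j}(y)-S_{2s_j}\eta_r(y)|>\epsilon_j\quad\text{for some $y$ with }|y-X_r|\le3s_j .
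\]
It is $\F_{r+s_j}$-measurable.
Since $X_r$ is $\F_r$-measurable, \eqref{tail} and a union bound over at most $7s_j$ sites give
\[
E[I_j(r)|\F_r]\le q_j:=14\cdot2^jT\exp\big(-2^{j/4}\epsilon^2\sqrt{\gamma T}/338\big).
\]

Now fix $t$, and let $m_j=S_{s_j}\eta_{t+T-s_j}$ be the prediction of $\eta_{t+T}$ made $s_j$ time units in advance.
By stationarity and \eqref{kernel}, $E(m_j(y)-\rho)^2\le(\gamma s_j)^{-1/2}$, which is summable in $j$.
So, almost surely, $m_j(y)\to\rho$ for every $y$, and
\begin{equation}\label{telescope}
S_T\eta_t(y)-\rho=\sum_{j\ge0}\big(m_j(y)-m_{j+1}(y)\big).
\end{equation}
If $t$ is bad, there are thus $j$ and $y$ with $|y-X_t|\le2T$ and $|m_j(y)-m_{j+1}(y)|>\epsilon_j$.
With $r=t+T-2s_j$ we have $|y-X_r|\le2T+t-r\le3s_j$, and so $I_j(r)=1$. Therefore
\[
\ind\{t\text{ is bad}\}\le\sum_{j\ge0}I_j(t+T-2s_j).
\]
Sum over $0\le t<n$ and apply Lemma~\ref{lem:average} for each $j$, noting that $\|I_j(r)\|_p\le q_j^{1/p}$.
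The number of bad times is at most $n\sum_jq_j+R_n$, where
\[
\|R_n\|_p\le C_p\sqrt n\sum_js_jq_j^{1/p}=O(\sqrt n).
\]
Finally, $2^{j/4}\epsilon^2\sqrt{\gamma T}\ge(2^{j/4}+\epsilon^2\sqrt{\gamma T})/2$, so $\sum_jq_j\le\delta$ with $c=1/676$ and a suitable $C$.
\qed

\section{Drift for large $\gamma$}\label{sec:large}

\begin{Theorem}\label{th:driftlarge}
For all sufficiently large $\gamma$, we have $|X_n-v_\infty n|\le3\gamma^{-1/5}n+R_n$.
\end{Theorem}

\begin{proof}
Take $T=1$ and $\epsilon=\gamma^{-1/5}$.
For large $\gamma$, Proposition~\ref{prop:traps} applies with $2\delta\le\epsilon$.
Let $t\ge0$ and $W_t=X_{t+2}-X_{t+1}$. Then
\[
E[W_t|\F_{t+1}]=v_\infty+2(\alpha-\beta)\big(\eta_{t+1}(X_{t+1})-\rho\big).
\]
Given $\F_t$ and $U_t$, the site $X_{t+1}=X_t\pm1$ is known, and $\eta_{t+1}$ has mean $S_1\eta_t$. Hence
\[
\big|E[W_t|\F_t]-v_\infty\big|\le2\epsilon+2\cdot\ind\{t\text{ is bad}\}.
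\]
Since $\sum_{t=0}^{n-1}W_t$ differs from $X_n$ by at most $2$, the claim follows from Lemma~\ref{lem:average} and Proposition~\ref{prop:traps}.
\end{proof}

\section{Drift for small $\gamma$}\label{sec:small}

\begin{Theorem}\label{th:driftsmall}
Assume \eqref{transience}. For all sufficiently small $\gamma>0$, there is $w>0$ such that $X_n\ge wn-R_n$.
\end{Theorem}

\subsection{Outline of the proof}

Define $a,b$ by $\ln\frac{1-\omega_t(x)}{\omega_t(x)}=b+a\eta_t(x)$, and set
\[
\mu=-\frac{b+a\rho}2>0,\qquad A=\max\{1,|a|\},\qquad\epsilon=\min\{1,\mu/A\},
\]
\[
T=\big\lceil\gamma^{-1}\ln^3(1/\gamma)\big\rceil,\qquad N=\gamma T .
\]
Thus $N\sim\ln^3(1/\gamma)$ and $\ln T\sim\ln(1/\gamma)$ as $\gamma\to0$.
Good configurations are defined with these $T$ and $\epsilon$, so that a good $\zeta$ satisfies
\begin{equation}\label{tilt}
b+aS_T\zeta(z)\le-\mu\qquad\text{for }|z|\le2T .
\end{equation}
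Starting from a good configuration, we show that during a time $2T$ the walker is very unlikely to backtrack by more than $KN$, for some constant $K$.
On the other hand, it is likely to reach distance $4KN$ from the origin.
Its expected displacement is then positive.

Both steps use the potential of the static theory \cite{Zeitouni}, viewed as a moving interface.
Let $V_0(0)=0$ and
\begin{equation}\label{potential}
V_s(y)-V_s(y-1)=b+a\eta_s(y).
\end{equation}
This defines $V_0$.
For $s>0$, let $V_s(y)-V_0(y)$ be $a$ times the net number of particles that have crossed from $y+1$ to $y$ during $(0,s]$.
Then \eqref{potential} holds at all times $s\geq0$.
Moreover $V_s(y)$ changes only when $\{y,y+1\}$ rings, and then by at most $A$.

By \eqref{potential}, $\omega_s(x)\ed^{V_s(x)}=(1-\omega_s(x))\ed^{V_s(x-1)}$. Hence, for any integer $z$,
\begin{equation}\label{harmonic}
x\mapsto\sum_{y=x}^{z}\ed^{V_s(y)}\quad\text{is harmonic on $\{x\le z\}$ for the walk in the environment }\omega_s ,
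\end{equation}
where the sum is $0$ for $x=z+1$.

\subsection{The walker does not backtrack}

\begin{Lemma}\label{lem:back}
There is $K\ge1$, depending only on $\alpha,\beta,\rho$, such that the following holds for small $\gamma$.
If $\zeta$ is good, the event
\[
\mathcal E=\{X_s\ge X_r-KN\text{ for all }0\le r\le s\le2T\}
\]
satisfies $P^\zeta(\mathcal E)\ge1-1/T$.
\end{Lemma}

\begin{proof}
We first bound the potential. Let $-2T\le x\le y\le2T$.
Translating an interval by $k$ changes the number of particles it contains by at most $|k|$. So, for small $\gamma$,
\[
\Big|\sum_{z=x+1}^y(\zeta-S_T\zeta)(z)\Big|\le\sum_kp_T(k)|k|\le\sqrt{2N}\le N .
\]
With \eqref{tilt}, this gives $V_0(y)-V_0(x)\le-\mu(y-x)+AN$.
The number of rings of an edge during $(0,2T]$ is Poisson with mean $2N$.
It exceeds $5N$ with probability at most $\ed^{2(\ed-1)N-5N}\le\ed^{-N}$.
Thus, outside an event of probability $(4T+1)\ed^{-N}$,
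\begin{equation}\label{depth}
V_r(y)-V_s(x)\le-\mu(y-x)+11AN
\end{equation}
for all $-2T\le x\le y\le2T$ and all $r,s\in[0,2T]$.

Next, let $f_s(x)=\sum_{y=x}^{2T}\ed^{V_s(y)}$, and let $0\le s<2T$ be an integer.
Given $\F_s$ and $U_s$, the position $X_{s+1}$ is known, and each $V_{s+1}(y)-V_s(y)$ is at most $A$ times a Poisson variable of mean $\gamma$.
By this and \eqref{harmonic},
\[
E^\zeta[f_{s+1}(X_{s+1})|\F_s]\le\ed^{\gamma(\ed^A-1)}E^\zeta[f_s(X_{s+1})|\F_s]=\ed^{\gamma(\ed^A-1)}f_s(X_s).
\]
So $E^\zeta[f_s(X_s)/f_r(X_r)]\le\ed^{2N(\ed^A-1)}$ for integers $0\le r\le s\le2T$.
By Markov's inequality, outside an event of probability $(2T+1)^2\ed^{-2N}$, we have for all such $r,s$
\begin{equation}\label{super}
f_s(X_s)\le\ed^{2\ed^AN}f_r(X_r).
\end{equation}

If \eqref{depth} and \eqref{super} hold and $X_s\le X_r$, then
\[
1\le\frac{f_s(X_s)}{\ed^{V_s(X_s)}}
\le\ed^{2\ed^AN}\sum_{y=X_r}^{2T}\ed^{V_r(y)-V_s(X_s)}
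\le\frac{\ed^{(2\ed^A+11A)N}}{1-\ed^{-\mu}}\,\ed^{-\mu(X_r-X_s)} ,
\]
so $X_r-X_s\le KN$ for a suitable $K$.
Since $N/\ln T\to\infty$, the two exceptional events have total probability at most $1/T$ for small $\gamma$.
\end{proof}

\subsection{The walker does not stay put}

Let $D=\lceil4KN\rceil$ and $\nu=\min\{s\ge0:|X_s|=D\}$.

\begin{Lemma}\label{lem:exit}
For small $\gamma$ and every good $\zeta$, we have $P^\zeta(\nu\le2T)\ge3/4$.
\end{Lemma}

\begin{proof}
Let $h=\lceil\gamma^{-1/2}\rceil$. For small $\gamma$, we have $h\le T$ and $D\le2T$.
We show that at time $T$ the interval $(-D,D)$ is unlikely to contain a trap that can hold the walker for $h$ steps.

Let $\theta=\epsilon/A$, so that $\theta\le1$, $\theta A\le1$ and $\theta A^2\le\mu$.
For $-D<x\le y<D$, we apply \eqref{gauss} with $f=\theta a\ind_{(x,y]}$ and use \eqref{tilt}:
\[
E^\zeta\ed^{\theta(V_T(y)-V_T(x))}\le\exp\big((y-x)(-\theta\mu+\theta^2A^2/2)\big)\le1 .
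\]
As $z\mapsto z^\theta$ is subadditive, the variable
\[
W=\sum_{-D<x\le y<D}\ed^{V_T(y)-V_T(x)}
\]
satisfies $E^\zeta W^\theta\le4D^2$.

Consider a walk in the frozen environment $\omega_T$, started in $(-D,D)$.
From a site $x$ of this interval, it steps to $x+1$ with probability at least $\kappa$.
By \eqref{harmonic} with $z=D-1$ and optional stopping, it then hits $D$ before $x$ with probability $\big(\sum_{y=x}^{D-1}\ed^{V_T(y)-V_T(x)}\big)^{-1}$.
Its expected number of visits to $x$ before leaving $(-D,D)$ is therefore at most $\kappa^{-1}\sum_{y=x}^{D-1}\ed^{V_T(y)-V_T(x)}$.
Summing over $x$, its expected exit time is at most $W/\kappa$.

On $\{\nu>T\}$, start this walk at time $T$ from $X_T$, and drive it with the same variables $U_n$ as $X$.
If none of the $2D$ edges inside $[-D,D]$ rings during $(T,T+h]$, the two walks agree up to time $\min\{\nu,T+h\}$.
Distinguishing whether $W>\gamma^{-1/4}$ or not, we get
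\[
P^\zeta(\nu>T+h)\le4D^2\gamma^{\theta/4}+2D\gamma h+\frac{\gamma^{-1/4}}{\kappa h}.
\]
The right-hand side tends to $0$ with $\gamma$, because $D=O(\ln^3(1/\gamma))$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{th:driftsmall}]
Let $\zeta$ be good and $\gamma$ small.
On $\mathcal E$ we have $X_{2T}\ge-KN$.
On $\mathcal E\cap\{\nu\le2T\}$, an event of probability at least $1/2$, we have $X_\nu=D$ because $D>KN$, and so $X_{2T}\ge D-KN$.
Off $\mathcal E$ we use $X_{2T}\ge-2T$. Altogether,
\[
E^\zeta X_{2T}\ge D/2-KN-2\ge KN-2\ge1 .
\]
By the Markov property and translation invariance, $W_t=X_{t+2T}-X_t$ thus satisfies, for $t\ge0$,
\[
E[W_t|\F_t]\ge1-(2T+1)\ind\{t\text{ is bad}\}.
\]
Since $\sqrt N/\ln T\to\infty$, Proposition~\ref{prop:traps} applies with $(2T+1)\delta\le1/2$ for small $\gamma$.
Together with Lemma~\ref{lem:average}, it yields $\sum_{t=0}^{n-1}W_t\ge n/2-R_n$.
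This sum differs from $2TX_n$ by at most $8T^2$, so the theorem holds with $w=1/(4T)$.
\end{proof}

\section{Proof of Theorem \ref{th:large} and Theorem \ref{th:small}}\label{sec:renewal}

In this section $\gamma>0$ is arbitrary. We prove

\begin{Theorem}\label{th:renewal}
Suppose that, for some $u>0$,
\begin{equation}\label{ballistic}
P(X_n\le un)\quad\text{decays rapidly.}
\end{equation}
Then conclusions 1 and 2 of Theorem~\ref{th:large} hold, with $v(\gamma)\ge u$ and $\sigma(\gamma)>0$.
\end{Theorem}

Under \eqref{drift}, Theorem~\ref{th:driftlarge} gives \eqref{ballistic} with $u=v_\infty/2$ for large $\gamma$.
Under \eqref{transience}, Theorem~\ref{th:driftsmall} gives it with $u=w/2$ for small $\gamma$.
So Theorem~\ref{th:renewal} implies Theorems~\ref{th:large} and~\ref{th:small}.
The bound $|v(\gamma)-v_\infty|\le3\gamma^{-1/5}$ then follows from Theorem~\ref{th:driftlarge}.

Put a label $i$ on each site $i$ at time $0$, and let the exchanges move the labels.
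Write $\xi_t(i)$ for the position of label $i$ at time $t$; it carries the value $\eta_t(\xi_t(i))=\eta_0(i)$.
Each label jumps to each neighbour at rate $\gamma$, so
\begin{equation}\label{mgf}
E\big[\ed^{\lambda\xi_{n+1}(i)}\big|\F_n,U_n\big]=\ed^{\lambda\xi_n(i)+\psi},\qquad\psi=2\gamma(\cosh\lambda-1).
\end{equation}
We fix $\lambda>0$ so small that $\psi\le\lambda u/4$. For $n\ge0$, define
\[
L_n=\{i:\xi_n(i)<X_n\},\qquad L_n^+=\{i:\xi_n(i)\le X_n\},
\]
\[
H_n=\inf\{m\ge0:L_n\not\subset L_{n+m}\},\qquad H=H_0 .
\]
We call $n$ a \emph{record} if $L_k^+\subset L_n$ for all $0\le k<n$, and a \emph{renewal time} if moreover $H_n=\infty$.
Let $\tau_1<\tau_2<\cdots$ be the positive renewal times.

\subsection{The environment is fresh at a record}

Let $\G_n\subset\F_n$ be generated by the clocks in $(0,n]$, by $U_0,\dots,U_{n-1}$ and by $X_0,\dots,X_n$.
The event that $n$ is a record belongs to $\G_n$.
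Let $\Theta_n$ consist of $(\eta_n(X_n+x))_{x\ge0}$, of $(U_{n+k})_{k\ge0}$, and of the clocks after time $n$, seen from the space-time point $(n,X_n)$.

\begin{Lemma}\label{lem:fresh}
\textup{(i)} The time $H_n$ and the path $(X_{n+k}-X_n)_{0\le k\le H_n}$ are a function of $\Theta_n$, and this function does not depend on $n$.

\textup{(ii)} On the event that $n$ is a record, the conditional law of $\Theta_n$ given $\G_n$ is the law of $\Theta_0$.
\end{Lemma}

\begin{proof}
(i) For $k<H_n$, the label under the walker at time $n+k$ is not in $L_{n+k}$, hence not in $L_n$.
Its value can thus be read in $\Theta_n$.
So $\Theta_n$ determines the next step, and whether $H_n=k+1$.

(ii) Condition on the clocks in $(0,n]$ and on $U_0,\dots,U_{n-1}$, and fix a path $x_0,\dots,x_n$ for which $n$ is a record.
The event that $X$ follows this path depends on $\eta_0$ only through the labels located at $x_k$ at time $k$, for $k<n$.
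All of these lie in $L_n$.
So, given this event, the values of the labels outside $L_n$, which are the $\eta_n(x_n+x)$ with $x\ge0$, are still i.i.d.\ Bernoulli$(\rho)$.
The later clocks and uniform variables are independent of $\F_n$, and their law is translation invariant.
\end{proof}

\subsection{The walker escapes with positive probability}

\begin{Lemma}\label{lem:H}
The sequence $P(H=n)$ decays rapidly, and $P(H=\infty)>0$.
\end{Lemma}

\begin{proof}
For $l\ge0$, let $e_{n,l}=P(\xi_n(i)\ge X_n\text{ for some }i<-l)$. By \eqref{mgf},
\[
P(H=n)\le e_{n,0}\le P(X_n\le un)+\sum_{i<0}\ed^{\lambda i+\psi n-\lambda un},
\]
which decays rapidly.
For fixed $n$, we have $e_{n,l}\le\sum_{i<-l}\ed^{\lambda(i+n)+\psi n}\to0$ as $l\to\infty$.
By dominated convergence, we can choose $l$ with $\sum_{n\ge0}e_{n,l}<1$.

With probability $(\kappa\ed^{-\gamma})^l$, we have $U_0,\dots,U_{l-1}\le\kappa$ and the edge $\{-1,0\}$ does not ring during $(0,l]$.
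On this event the walker makes $l$ steps to the right, while the labels of $L_0$ stay on the negative sites.
At time $l$ these labels are more than $l$ sites behind the walker.
The event is independent of $\eta_0$, so $\eta_l$ has conditional law $\pi_\rho$.
Restarting from $(l,l)$, we get
\[
P(H=\infty)\ge(\kappa\ed^{-\gamma})^l\Big(1-\sum_{n\ge0}e_{n,l}\Big)>0 .\qedhere
\]
\end{proof}

\subsection{The walker is often close to a record}

Let $O_n=\bigcup_{0\le k\le n}L_k^+$ be the set of labels met or passed by time $n$, and define
\[
\Phi_n=\sum_{i\in O_n}\ed^{\lambda(\xi_n(i)-X_n)},\qquad\phi=\sum_{x\le0}\ed^{\lambda x}.
\]
The variable $\Phi_n$ is $\G_n$-measurable.
The labels of $L_n^+$ contribute exactly $\phi$ to it, so $\Phi_n\ge\phi=\Phi_0$.

\begin{Proposition}\label{prop:density}
There are $M,c>0$ such that, with $\mathcal N_n=\#\{0\le k<n:\Phi_k\le M\}$, the sequence $P(\mathcal N_n\le cn)$ decays rapidly.
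\end{Proposition}

\begin{proof}
Put $\Delta_n=X_{n+1}-X_n$, which is known given $\F_n$ and $U_n$.
Since $O_{n+1}=O_n\cup L_{n+1}^+$, it follows from \eqref{mgf} and $1+z\le\ed^z$ that
\[
E[\Phi_{n+1}|\F_n,U_n]\le\Phi_n\ed^{\psi-\lambda\Delta_n}+\phi
\le\Phi_n\exp\big(\psi-\lambda\Delta_n+\ed^\lambda\phi/\Phi_n\big).
\]
Therefore
\[
Z_n=\frac{\Phi_n}{\phi}\exp\Big(\lambda X_n-\psi n-\ed^\lambda\sum_{k=0}^{n-1}\frac{\phi}{\Phi_k}\Big)
\]
is a positive supermartingale with $Z_0=1$.
Choose $c=\lambda u\ed^{-\lambda}/4$ and $M=\phi/c$.
If $\mathcal N_n\le cn$, then $\ed^\lambda\sum_{k<n}\phi/\Phi_k\le2c\,\ed^\lambda n=\lambda un/2$.
If in addition $X_n>un$, then $Z_n\ge\ed^{\lambda un/4}$. Thus
\[
P(\mathcal N_n\le cn)\le P(X_n\le un)+\ed^{-\lambda un/4}.\qedhere
\]
\end{proof}

\subsection{Renewal times}

\begin{Proposition}\label{prop:tau}
The sequence $P(\tau_1>n)$ decays rapidly.
\end{Proposition}

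\begin{proof}
Fix an integer $l\ge1$ with $\ed^{\lambda l}>M$.
If $\Phi_k\le M$, all labels of $O_k$ are at sites strictly to the left of $X_k+l$ at time $k$.
With conditional probability $(\kappa\ed^{-\gamma})^l$ given $\G_k$, we have $U_k,\dots,U_{k+l-1}\le\kappa$ and the edge $\{X_k+l-1,X_k+l\}$ does not ring during $(k,k+l]$.
The walker then makes $l$ steps to the right, and the set of labels strictly to the left of $X_k+l$ stays constant during $[k,k+l]$.
This set is $L_{k+l}$, and it contains $L_j^+$ for all $j<k+l$. So $k+l$ is a record.

Let $m=\lfloor\sqrt n\rfloor$. Say that the \emph{trial at $k$ succeeds} if $k+l$ is a record and $H_{k+l}>m$.
This event belongs to $\G_{k+l+m}$.
By Lemmas~\ref{lem:fresh} and~\ref{lem:H}, on $\{\Phi_k\le M\}$ its conditional probability given $\G_k$ is at least
\[
p=(\kappa\ed^{-\gamma})^lP(H=\infty)>0 .
\]
Let $k_1=\inf\{k\ge0:\Phi_k\le M\}$ and $k_{j+1}=\inf\{k\ge k_j+l+m:\Phi_k\le M\}$, and put $J=\lfloor cn/(l+m)\rfloor$.
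The $k_j$ are stopping times for $(\G_k)$, and the outcome of each trial is known when the next one starts.
Hence the probability that $k_J<\infty$ and the trials at $k_1,\dots,k_J$ all fail is at most $(1-p)^J$.

If $\mathcal N_n>cn$, then $k_J<n$.
If moreover one of these trials succeeds, there is a record $k\in[1,n+l)$ with $H_k>m$.
Either $k$ is a renewal time, or $m<H_k<\infty$.
By Lemma~\ref{lem:fresh} and a union bound over $k$,
\[
P(\tau_1\ge n+l)\le P(\mathcal N_n\le cn)+(1-p)^J+(n+l)P(m<H<\infty).
\]
Each term decays rapidly, by Proposition~\ref{prop:density} and Lemma~\ref{lem:H}.
\end{proof}

Let $Q=P(\,\cdot\,|H=\infty)$.
By Proposition~\ref{prop:tau} and Lemma~\ref{lem:H}, $\tau_1$ has finite moments of all orders under $Q$.

\begin{Proposition}\label{prop:iid}
Under $P$, all $\tau_j$ are almost surely finite, and the pairs $(\tau_{j+1}-\tau_j,X_{\tau_{j+1}}-X_{\tau_j})$, $j\ge1$, are i.i.d.\ with the law of $(\tau_1,X_{\tau_1})$ under $Q$.
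\end{Proposition}

\begin{proof}
If $n$ is a renewal time, then $L_k\subset L_k^+\subset L_n\subset L_{n'}$ for all $k<n\le n'$. In that case:
\begin{itemize}
\item[(a)] for $k<n$, we have $H_k=\infty$ if and only if $L_k\subset L_i$ for all $k\le i\le n$;
\item[(b)] a time $n'>n$ is a record if and only if $L_k^+\subset L_{n'}$ for all $n\le k<n'$.
\end{itemize}
Prescribe finite values for $(\tau_i,X_{\tau_i})_{i\le j}$, with $\tau_j=n$.
By (a), the corresponding event has the form $B\cap\{H_n=\infty\}$, where $B\in\G_n$ and $n$ is a record on $B$.
By Lemma~\ref{lem:fresh}, conditionally on this event, $\Theta_n$ has the law of $\Theta_0$ under $Q$.
By (b) and Lemma~\ref{lem:fresh}(i), the pair $(\tau_{j+1}-\tau_j,X_{\tau_{j+1}}-X_{\tau_j})$ is then the same function of $\Theta_n$ as $(\tau_1,X_{\tau_1})$ is of $\Theta_0$ on $\{H=\infty\}$.
Since $\tau_1$ is finite under both $P$ and $Q$, the claim follows by induction on $j$.
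\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{th:renewal}]
The passage from renewal times to limit theorems is the usual one \cite{SZ,Sznitman}. Set
\[
v=\frac{E_QX_{\tau_1}}{E_Q\tau_1},\qquad\sigma^2=\frac{E_Q(X_{\tau_1}-v\tau_1)^2}{E_Q\tau_1}.
\]
The variables $Y_j=X_{\tau_{j+1}}-X_{\tau_j}-v(\tau_{j+1}-\tau_j)$ are i.i.d., centred and square integrable.
Let $k(n)$ be the number of renewal times in $[1,n]$.
By the strong law of large numbers, $k(n)/n\to1/E_Q\tau_1$ almost surely. Since $|v|\le1$,
\[
\max_{0\le i\le n}\Big|X_i-vi-\sum_{j=1}^{k(i)-1}Y_j\Big|\le2\tau_1+2\max_{1\le j\le n}(\tau_{j+1}-\tau_j).
\]
The right-hand side is almost surely $o(\sqrt n)$, because the increments $\tau_{j+1}-\tau_j$ are i.i.d.\ with a finite second moment.
The strong law for $(Y_j)$ now gives $X_n/n\to v$ almost surely, and $v\ge u$ by \eqref{ballistic}.
By Donsker's theorem, $\big(n^{-1/2}\sum_{j\le nt}Y_j\big)_{t\ge0}$ converges in law to a Brownian motion with variance $EY_1^2$.
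The time change $t\mapsto k(\lfloor nt\rfloor)/n$ converges almost surely, uniformly on compact sets, to $t\mapsto t/E_Q\tau_1$.
Composing the two (see \cite[Section 14]{Billingsley}) gives the invariance principle with variance $\sigma^2$.

It remains to check that $\sigma>0$.
Each step has conditional mean at most $1-2\kappa$, so $v<1$.
Suppose that $U_0\le\kappa$ and that the edge $\{0,1\}$ does not ring during $(0,1]$.
Then $X_1=1$ and $L_0\subset L_0^+=L_1$, so $1$ is a record.
If also $H_1=\infty$, then $H=\infty$ and $\tau_1=1$.
By Lemma~\ref{lem:fresh}, it follows that $Q(\tau_1=X_{\tau_1}=1)\ge\kappa\ed^{-\gamma}$.
Hence $E_Q(X_{\tau_1}-v\tau_1)^2\ge\kappa\ed^{-\gamma}(1-v)^2>0$.
\end{proof}

\end{document}
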